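\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{An elementary proof of the Gaussian dimensional Brunn--Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskenazis and Moschidis proved that the standard Gaussian measure on $\R^n$ is $\frac1n$-concave on origin-symmetric convex sets. We derive their theorem directly from the log-concavity of the Gaussian measure, using two orthogonal changes of variables in $\R^n\times\R^n$ and Fubini's theorem. The argument needs no differential equation, transport map or approximation, and it also gives the equality cases.
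\end{abstract}

\maketitle

\section{Introduction}

According to the Brunn--Minkowski inequality, the volumes of nonempty compact sets $A,B\subseteq\R^n$ satisfy
\begin{equation}\label{eq:bm}
|\lambda A+(1-\lambda)B|^{\frac1n}\geq\lambda|A|^{\frac1n}+(1-\lambda)|B|^{\frac1n},\qquad\lambda\in(0,1).
\end{equation}
Since volume is homogeneous, \eqref{eq:bm} is equivalent to its multiplicative form. The standard Gaussian measure $\diff\gamma_n(x)=(2\pi)^{-n/2}e^{-|x|^2/2}\diff x$ is not homogeneous, and only the multiplicative form survives in general. This is Pr\'ekopa's theorem \cite{Pre71}: for convex sets $A,B\subseteq\R^n$,
\begin{equation}\label{eq:lc}
\gamma_n\big(\lambda A+(1-\lambda)B\big)\geq\gamma_n(A)^\lambda\gamma_n(B)^{1-\lambda},\qquad\lambda\in(0,1).
\end{equation}

Gardner and Zvavitch \cite{GZ10} asked whether the additive form is restored for convex sets that contain the origin. Nayar and Tkocz \cite{NT13} showed that it is not, and Eskenazis and Moschidis \cite{EM21} proved that it is when the sets are symmetric. Here and below, a \emph{symmetric convex set} is a nonempty convex set $K$ with $K=-K$. It need not be closed or bounded.

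\begin{theorem}[Eskenazis, Moschidis]\label{thm:main}
Let $n\in\N$, let $K,L\subseteq\R^n$ be symmetric convex sets and let $\lambda\in(0,1)$. Then
\begin{equation}\label{eq:main}
\gamma_n\big(\lambda K+(1-\lambda)L\big)^{\frac1n}\geq\lambda\gamma_n(K)^{\frac1n}+(1-\lambda)\gamma_n(L)^{\frac1n}.
\end{equation}
\end{theorem}

This note gives a short proof of Theorem \ref{thm:main} in which \eqref{eq:lc} is the only quoted inequality.

\subsection{Earlier approaches to the Gardner--Zvavitch problem}
The original proof is infinitesimal. Kolesnikov and Livshyts \cite{KL21} used a second variation formula, a Neumann problem and a Reilly-type identity to reduce \eqref{eq:main} to an estimate for solutions of an elliptic equation. That estimate was obtained in \cite{EM21} from the Brascamp--Lieb variance inequality. Cordero-Erausquin and Rotem \cite{CR23} extended the method to rotationally invariant measures.

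A second route, initiated by Aishwarya and Rotem \cite{AR23}, studies relative entropy along a transport of mass. Aishwarya and Li \cite{AL25} proved Theorem \ref{thm:main} in this way, using Brenier maps, Caffarelli's contraction theorem and the Gaussian Poincar\'e inequality. Han and Zhu then obtained a version for non-symmetric sets from a Poincar\'e inequality along Wasserstein geodesics (see the account in \cite{Amm26}).

A third proof is due to Milman, Nakamura and Tsuji \cite{MNT26b}; see also Ammari \cite{Amm26}. It applies the Gaussian forward-reverse Brascamp--Lieb inequality of \cite{MNT26a} and then solves an optimization problem over matrices. Finally, by \cite{Sar16,LMNZ17}, Theorem \ref{thm:main} follows from the log-Brunn--Minkowski inequality, a proof of which was recently announced in \cite{OAI26}. Each of these works yields more than Theorem \ref{thm:main}, and we do not attempt to recover all of their conclusions.

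\subsection{A product inequality}
We will deduce Theorem \ref{thm:main} from the following estimate.

\begin{proposition}\label{prop:prod}
Let $K,L\subseteq\R^n$ be symmetric convex sets and let $\lambda\in(0,1)$. Then
\begin{equation}\label{eq:prod}
\gamma_n\big(\lambda K+(1-\lambda)L\big)^2\geq\big(4\lambda(1-\lambda)\big)^n\,\gamma_n(K)\gamma_n(L).
\end{equation}
The inequality is strict if $\lambda\neq\frac12$ and $\gamma_n(K)\gamma_n(L)>0$.
\end{proposition}

Inequality \eqref{eq:prod} is what remains of \eqref{eq:main} after an application of the arithmetic-geometric mean inequality. For one value of $\lambda$, which depends on $K$ and $L$, that application loses nothing. One good point on each chord is enough to make a continuous function concave \cite[Theorem~88]{HLP52}, so \eqref{eq:prod} gives back \eqref{eq:main}.

The inequality \eqref{eq:prod} itself is known. Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ17} introduced the idea of proving \eqref{eq:main} by bounding its left side below in terms of $\gamma_n(K)^p\gamma_n(L)^{1-p}$ and optimizing over $p$. They also used the dilation bound \eqref{eq:dil} below for this purpose. Milman, Nakamura and Tsuji \cite{MNT26b} follow the same scheme, and \eqref{eq:prod} is their inequality for $p=\frac12$ and identity covariances. The point of restricting to $p=\frac12$ is that $\gamma_n(K)\gamma_n(L)$ is the Gaussian measure of one convex set, $K\times L$, which can be rotated and sliced.

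Rotating a product of Gaussian measures is an old device. Brascamp and Lieb \cite{BL75} combined it with their variance inequality to prove what is now called the B-inequality \cite{CFM04}; see \cite{Amm26} and the appendix of \cite{CE25} for this history. It also underlies Gaussian saturation theorems such as that of \cite{Lie90}. Schechtman, Schlumprecht and Zinn \cite{SSZ98} obtained a weak form of the Gaussian correlation inequality by rotating $K\times L$ and comparing each section with the central one. We instead replace each section by its central symmetrization, which fits inside a section of $M\times M$, where $M=\lambda K+(1-\lambda)L$. To our knowledge, this direct proof of \eqref{eq:prod} and the resulting proof of Theorem \ref{thm:main} are new.

\subsection{Equality cases}
The same argument recovers the characterization of equality found in \cite{EM21}.

\begin{corollary}\label{cor:eq}
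Let $K,L\subseteq\R^n$ be closed symmetric convex sets with nonempty interior. If equality holds in \eqref{eq:main} for some $\lambda\in(0,1)$, then $K=L$.
\end{corollary}

Section \ref{sec:main} contains the proofs of Proposition \ref{prop:prod} and Theorem \ref{thm:main}. Corollary \ref{cor:eq} is proved in Section \ref{sec:eq}, and Section \ref{sec:rem} records two by-products.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

All the sets that we measure are convex, and hence Lebesgue measurable. We need three standard facts. First, \eqref{eq:lc} applied to $A$ and $-A$ shows that every convex set $A\subseteq\R^n$ satisfies
\begin{equation}\label{eq:sym}
\gamma_n(A)\leq\gamma_n\big(\tfrac12(A-A)\big).
\end{equation}
Second, if $M$ is a symmetric convex set and $z\in\R^n$, then \eqref{eq:sym} with $A=M+z$ is Anderson's inequality \cite{And55},
\begin{equation}\label{eq:and}
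\gamma_n(M+z)\leq\gamma_n(M).
\end{equation}
Third, for every measurable set $A$ and every $t\in(0,1]$,
\begin{equation}\label{eq:dil}
\gamma_n(A/t)=t^{-n}(2\pi)^{-\frac n2}\int_Ae^{-|x|^2/(2t^2)}\diff x\leq t^{-n}\gamma_n(A),
\end{equation}
with strict inequality if $t<1$ and $\gamma_n(A)>0$.

\begin{lemma}\label{lem:key}
Let $K,L\subseteq\R^n$ be symmetric convex sets, let $a,b>0$ and put $M=aK+bL$. There are numbers $0<\sigma\leq\tau\leq a+b$ with $\sigma\tau=4ab$ such that
\begin{equation}\label{eq:key}
\gamma_n(K)\gamma_n(L)\leq\gamma_n(M/\sigma)\,\gamma_n(M/\tau).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
r=\sqrt{a^2+b^2},\qquad s=\frac{2ab}{r},\qquad\tau=\sqrt{r^2+s^2},\qquad\sigma=\frac{2rs}{\tau}.
\]
Then $\sigma\tau=4ab$, and $\sigma\leq\tau$ because $2rs\leq r^2+s^2$. Likewise $2ab\leq r^2$, so $s^2\leq2ab$ and $\tau^2\leq(a+b)^2$.

Let $U,V$ be independent standard Gaussian vectors in $\R^n$. Then $(aU+bV)/r$ and $(bU-aV)/r$ are also independent standard Gaussian vectors. For $u\in\R^n$, consider the convex sets
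\[
A_u=\Big\{v:\ \frac{au+bv}{r}\in K,\ \ \frac{bu-av}{r}\in L\Big\},\qquad
B_u=\big\{w:\ ru+sw\in M,\ \ ru-sw\in M\big\}.
\]
If $v,v'\in A_u$, then
\[
ru+s\,\frac{v-v'}{2}=a\,\frac{au+bv}{r}+b\,\frac{bu-av'}{r}\in M,
\]
and the same holds with $v$ and $v'$ exchanged. Hence $\frac12(A_u-A_u)\subseteq B_u$, and \eqref{eq:sym} gives $\gamma_n(A_u)\leq\gamma_n(B_u)$. By Fubini's theorem,
\begin{equation}\label{eq:step1}
\gamma_n(K)\gamma_n(L)=\int\gamma_n(A_u)\diff\gamma_n(u)\leq\int\gamma_n(B_u)\diff\gamma_n(u)=\Prob\big(rU+sV\in M,\ rU-sV\in M\big).
\end{equation}

Next, $G=(rU+sV)/\tau$ and $H=(sU-rV)/\tau$ are independent standard Gaussian vectors, and
\[
rU+sV=\tau G,\qquad rU-sV=\rho G+\sigma H,\qquad\text{where }\rho=\frac{r^2-s^2}{\tau}.
\]
Conditioning on $G$ and using \eqref{eq:and} for the symmetric convex set $M/\sigma$, we get
\begin{equation}\label{eq:step2}
\Prob\big(rU+sV\in M,\ rU-sV\in M\big)=\int_{M/\tau}\gamma_n\Big(\frac{M-\rho x}{\sigma}\Big)\diff\gamma_n(x)\leq\gamma_n(M/\sigma)\,\gamma_n(M/\tau).
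\end{equation}
Together, \eqref{eq:step1} and \eqref{eq:step2} give \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prod}]
Take $a=\lambda$ and $b=1-\lambda$ in Lemma \ref{lem:key}. Then $\sigma\leq\tau\leq1$, so \eqref{eq:dil} yields
\[
\gamma_n(K)\gamma_n(L)\leq(\sigma\tau)^{-n}\gamma_n(M)^2=\big(4\lambda(1-\lambda)\big)^{-n}\gamma_n(M)^2.
\]
If $\lambda\neq\frac12$ and the left side is positive, then $\sigma<1$ and $\gamma_n(M)>0$, so the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $0\in L$, we have $\gamma_n(\lambda K+(1-\lambda)L)\geq\gamma_n(\lambda K)\geq\lambda^n\gamma_n(K)$ by \eqref{eq:dil}. This settles the case $\gamma_n(L)=0$, and the case $\gamma_n(K)=0$ is the same. Assume now that both measures are positive, and set
\[
K_t=tK+(1-t)L,\qquad f(t)=\gamma_n(K_t)^{\frac1n},\qquad t\in[0,1].
\]
By convexity, $\theta K_{t_0}+(1-\theta)K_{t_1}=K_{\theta t_0+(1-\theta)t_1}$ for $\theta,t_0,t_1\in[0,1]$. So \eqref{eq:lc} shows that $f$ is positive and log-concave on $[0,1]$, and therefore continuous on $(0,1)$.

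Given $0\leq t_0<t_1\leq1$, choose $\theta\in(0,1)$ so that $\theta f(t_0)=(1-\theta)f(t_1)$. Proposition \ref{prop:prod}, applied to $K_{t_0}$, $K_{t_1}$ and $\theta$, gives
\begin{equation}\label{eq:chord}
f\big(\theta t_0+(1-\theta)t_1\big)\geq2\sqrt{\theta f(t_0)\cdot(1-\theta)f(t_1)}=\theta f(t_0)+(1-\theta)f(t_1).
\end{equation}

Let $g(t)=f(t)-tf(1)-(1-t)f(0)$. We must show that $g(\lambda)\geq0$. If not, let $(t_0,t_1)$ be the component of the open set $\{t\in(0,1):\ g(t)<0\}$ that contains $\lambda$. Then $g(t_0)=g(t_1)=0$: this holds by continuity at an endpoint lying in $(0,1)$, and by the definition of $g$ at $0$ and $1$. Since $f-g$ is affine, \eqref{eq:chord} gives $g(\theta t_0+(1-\theta)t_1)\geq0$. This contradicts $g<0$ on $(t_0,t_1)$.
\end{proof}

\section{Proof of Corollary \ref{cor:eq}}\label{sec:eq}

Theorem \ref{thm:main}, applied to the pairs $K_{t_0},K_{t_1}$, shows that $f$ is concave on $[0,1]$. Equality in \eqref{eq:main} at one interior point therefore makes $f$ affine. Consider \eqref{eq:chord} with $t_0=0$ and $t_1=1$. If $f(0)\neq f(1)$, then $\theta\neq\frac12$ and \eqref{eq:chord} is strict by Proposition \ref{prop:prod}, which is impossible for an affine function. Hence $f$ is constant, and
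\[
\gamma_n(K)=\gamma_n(L)=\gamma_n\big(\tfrac12(K+L)\big).
\]

One could now quote the equality case of \eqref{eq:lc}, as is done in \cite{EM21}, but a direct argument is short. Take $a=b=\frac12$ in the proof of Lemma \ref{lem:key}, so that $\sigma=\tau=1$. Equality holds in \eqref{eq:key}, and hence in \eqref{eq:step1}. Thus, for almost every $u$ and all $z\in\R^n$, \eqref{eq:sym} applied to $A_u+z$ gives
\[
\gamma_n(A_u+z)\leq\gamma_n\big(\tfrac12(A_u-A_u)\big)\leq\gamma_n(B_u)=\gamma_n(A_u).
\]
For such $u$, the gradient of $z\mapsto\gamma_n(A_u+z)$ vanishes at the origin, that is, $\int_{A_u}v\diff\gamma_n(v)=0$. Multiply this identity by $e^{\sqrt2\langle\xi,u\rangle}$, where $\xi\in\R^n$, and integrate with respect to $\diff\gamma_n(u)$. In the variables $x=(u+v)/\sqrt2$ and $y=(u-v)/\sqrt2$, the result is
\[
\int_K\int_L(x-y)\,e^{\langle\xi,x+y\rangle}\diff\gamma_n(y)\diff\gamma_n(x)=0.
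\]
Writing $\phi_A(\xi)=\int_Ae^{\langle\xi,x\rangle}\diff\gamma_n(x)$, this says that $\phi_L\nabla\phi_K=\phi_K\nabla\phi_L$. So $\phi_K/\phi_L$ is constant, and its value at the origin is $1$. By uniqueness of Laplace transforms, $K$ and $L$ differ by a null set. Since both are closed convex sets with nonempty interior, $K=L$. \hfill$\Box$

\section{Further remarks}\label{sec:rem}

\noindent{\bf 1.} In the proof of Proposition \ref{prop:prod}, symmetry enters only through the use of \eqref{eq:and} in \eqref{eq:step2}. If we skip that use and apply \eqref{eq:dil} to $M-\rho x$ and to $M$, we find that arbitrary convex sets $K,L\subseteq\R^n$ satisfy
\[
\big(4\lambda(1-\lambda)\big)^n\gamma_n(K)\gamma_n(L)\leq\gamma_n(M)\sup_{z\in\R^n}\gamma_n(M+z),\qquad M=\lambda K+(1-\lambda)L.
\]
Consequently, \eqref{eq:main} holds for convex sets of positive measure whenever no translation increases the Gaussian measure of any of the sets $K_t$, $t\in(0,1)$.

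\smallskip

\noindent{\bf 2.} Lemma \ref{lem:key} can be iterated. Put $m=2\sqrt{ab}$ and $(\sigma_0,\tau_0)=(\sigma,\tau)$. Apply the lemma to the sets $M/\sigma_k$ and $M/\tau_k$ with coefficients $\sigma_k/2$ and $\tau_k/2$. Their combination is again $M$, so we obtain $\sigma_{k+1}\leq\tau_{k+1}\leq\frac12(\sigma_k+\tau_k)$ with $\sigma_{k+1}\tau_{k+1}=m^2$, and the product $\gamma_n(M/\sigma_k)\gamma_n(M/\tau_k)$ does not decrease with $k$. Since $\sigma_k\leq m$, we have $0\leq\tau_{k+1}-m\leq\frac12(\tau_k-m)$, so both sequences tend to $m$. In the limit,
\[
\gamma_n(K)\gamma_n(L)\leq\gamma_n\Big(\frac{aK+bL}{2\sqrt{ab}}\Big)^2
\]
for all symmetric convex sets $K,L$ and all $a,b>0$. This is the midpoint case of the bilinear B-theorem of \cite{MNT26b}, for symmetric sets. Taking $K=\alpha C$, $L=\beta C$, $a=1/\alpha$ and $b=1/\beta$, where $C$ is a symmetric convex set and $\alpha,\beta>0$, gives the B-inequality $\gamma_n(\alpha C)\gamma_n(\beta C)\leq\gamma_n(\sqrt{\alpha\beta}\,C)^2$ of \cite{CFM04}.

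\end{document}
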